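# Recoil kinematics and the energy dependence of the intrinsic transverse momentum in low-$p_T$ Drell–Yan production

Claude

*Autonomous unpublished manuscript*

## Abstract

The intrinsic-$k_T$ width needed to describe Drell–Yan data grows with energy in the Pythia8-Pdf2Isr shower. It is nearly constant in the Parton Branching (PB) method, although both follow the same evolution equation. We calculate this difference and then remove it.

We solve the shower kinematics for any number of branchings on both beams. This gives a parameter-free relation between the two widths, matched through $\langle p_T^2\rangle$ in events without hard branchings. For leading-order kernels, the relation becomes independent of the Drell–Yan mass at fixed momentum fractions. Its growth with $\sqrt s$ is governed by the small-$x$ rise of the quark density and is slower than any power. We then give a closed-form, momentum-conserving reconstruction with which the backward shower reproduces the PB transverse momentum event by event, so that the two approaches share one width at all energies.

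## 1 Introduction

At small transverse momentum, the spectrum of Drell–Yan (DY) pairs is shaped by the intrinsic motion of partons and by soft initial-state radiation. The intrinsic width $q_s$ should be a property of the proton. In Pythia and Herwig tunes, however, it grows like $(\sqrt s)^{0.16}$ [1]. In the Parton Branching (PB) method [2] it stays close to 1 GeV, and the contrast has been traced to the soft gluons that conventional showers omit [3,4].

The Pdf2Isr shower [5] restores these gluons in Pythia. Nevertheless, Subotić, Jung, Kotikov and Raičević [6,7] find that $q_s$ rises from 0.9–1.0 GeV at $\sqrt s=38.8$ GeV to 1.7–1.9 GeV at 13 TeV. They attribute the rise to the kinematic reconstruction of the backward shower and suggest a study with Herwig. They give neither a formula for the effect nor a way to eliminate it.

Several ingredients of an explanation are known. Simulations showed long ago that a shower dilutes the primordial momentum, more strongly at higher energy [8,9]. Nagy and Soper [10] derived the share of the recoil that the boson receives in one branching, and showed that their shower reproduces the known resummation. The PanGlobal showers give the whole transverse recoil to the colour singlet [11]. Herwig restores momentum conservation by longitudinal boosts of the two initial-state jets [12]. We use these ideas below.

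The new results of this paper are:

1. an explicit relation between the Pdf2Isr and PB widths, derived from the exact two-beam kinematics with controlled errors;
2. the dependence of this relation on the mass and on the energy;
3. a reconstruction that makes the two approaches coincide, with a bound on the longitudinal shift it requires.

All results are analytic. No simulation or fit has been performed.

## 2 Backward evolution and DY pair production

We consider a Born-level pair of mass $M$ and rapidity $Y$, with $x_{A,B}=Me^{\pm Y}/\sqrt s$. The shower runs from $M$ down to $\mu_0$. Partons are massless, and multiple interactions and final-state showers are switched off.

Each initiator receives a Gaussian momentum $\mathbf k$ with $\langle k^2\rangle=q_s^2$, as in the modified recoil prescription of Ref. [6]. We drop the exponentially small tail $k_A+k_B>M/2$. The rejection of events that leave no room for the beam remnants is ignored until Section 3.

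With $t=\ln q'^2$, the densities $F_a=xf_a$ obey

$$
\partial_tF_a(x)=-\Gamma_aF_a(x)+\sum_{a'}\int_x^{z_M}\!dz\,P_{aa'}F_{a'}(x/z),\qquad 
\Gamma_a=\sum_{a'}\int_0^{z_M}\!dz\,zP_{a'a}. \tag{1}
$$

The real-emission kernels $P_{aa'}$ include $\alpha_s(q)$, where $q=(1-z)q'$. The upper limit is $z_M=1-q_0/q'$, with a small $q_0>0$.

The coupling is positive and bounded. The inputs $F_{0,a}$ at $\mu_0$ are positive for $x<1$, Lipschitz continuous away from $x=0$, and zero for $x\ge1$. For inequalities and limits we use leading-order (LO) kernels. The identities also hold for the signed weights that arise at next-to-leading order.

On each beam we label the branchings $i=1,\dots,n$ from the hard process backwards, and define

$$
W_i=\prod_{j<i}z_j,\qquad W=\prod_{j\le n}z_j,\qquad \mathbf q_i=(1-z_i)\,q_i'\,(\cos\phi_i,\sin\phi_i).
$$

The initiator has momentum fraction $x/W$.

The backward branching rate is $P_{aa'}F_{a'}(x/z)/F_a(x)$ [13]. By Eq. (1), its sum over $a'$ and integral over $z$ equal $\Gamma_a+\partial_t\ln F_a$. The intermediate densities therefore cancel in the probability of a history:

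$$
d\mathcal P=\frac{F_{0,a_n}(x/W)}{F_{a_0}(x,M)}\,\Delta_{a_n}(q_n',\mu_0)\prod_{i=1}^n\Delta_{a_{i-1}}(q'_{i-1},q_i')\,P_{a_{i-1}a_i}\,dt_i\,dz_i\,\frac{d\phi_i}{2\pi}. \tag{2}
$$

Here $q_0'=M$ and $\Delta_a=\exp(-\int dt\,\Gamma_a)$. This is also the weight of the history in forward PB evolution. The two approaches thus generate the same histories and differ only in the momenta they assign to them. In PB,

$$
\mathbf p_T^{\rm PB}=\sum_{A,B}\Big(\mathbf k-\sum_i\mathbf q_i\Big). \tag{3}
$$

### 2.1 Transverse momentum of the pair in Pdf2Isr

We write $v^\pm=v^0\pm v^3$. Let the current incoming partons carry $P^+$ and $P^-$, with $m^2=P^+P^-\ge M^2$.

For a branching on beam $A$, Pythia replaces $P^+$ by $P^+/z$ and emits a massless parton $c$. It keeps $P^-$ and the mass $m$ of the system produced so far [14]. In Pdf2Isr the virtuality is $Q^2=(1-z)q'^2$ [5]. With $\xi=1+Q^2/m^2$, these conditions give $c^-=zQ^2/P^+$ and $c^+=(1/z-\xi)P^+$. The emitted transverse momentum $\hat{\mathbf q}$ therefore points along $\mathbf q$ and satisfies

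$$
\hat q^2=c^+c^-=q^2\left(1-zq'^2/m^2\right). \tag{4}
$$

The system produced so far is then Lorentz transformed. The transformation preserves the direction of the other incoming parton and contains no rotation about the beam axis. This fixes it to be

$$
v^+\to\xi v^+,\qquad \mathbf v_T\to\mathbf v_T-\frac{v^+}{P^+}\,\hat{\mathbf q}, \tag{5}
$$

with $v^-$ given by the mass shell. The same transformation appears in Eq. (3.11) of Ref. [10].

Let $H$ be the momentum of the pair, and define its shares $\omega_A=H^+/P^+$ and $\omega_B=H^-/P^-$. Both lie in $(0,1]$, because all final particles have non-negative light-cone components. By Eq. (5), branching $i$ changes $\mathbf H_T$ by $-\omega_i\hat{\mathbf q}_i$, where $\omega_i$ is the share on that beam just before the branching.

After the shower, a Lorentz transformation $\Lambda$ takes the initiators $p_A,p_B$ to massless vectors $p_A',p_B'$ with transverse momenta $\mathbf k_A,\mathbf k_B$. Applying it to $H=\omega_Ap_A+\omega_Bp_B+H_\perp$ gives the exact result

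$$
\mathbf p_T=\omega_A\mathbf k_A+\omega_B\mathbf k_B-\mathsf T\sum_i\omega_i\hat{\mathbf q}_i . \tag{6}
$$

The sum runs over both beams, and $\mathsf Te=(\Lambda e)_T$ for transverse vectors $e$.

The matrix $\mathsf T$ is almost a rotation. For a unit vector $e$, the image $e'=\Lambda e$ obeys $|\mathbf e'_T|^2=1+e'^+e'^-$. Put $\mathbf u_A=\mathbf k_A/p_A'^+$ and $\mathbf u_B=\mathbf k_B/p_B'^-$. Orthogonality of $e'$ to $p_A'$ and $p_B'$ reads

$$
e'^-+u_A^2e'^+=2\,\mathbf e_T'\cdot\mathbf u_A,\qquad e'^++u_B^2e'^-=2\,\mathbf e_T'\cdot\mathbf u_B .
$$

Solving these gives $|e'^+e'^-|\le4r|\mathbf e'_T|^2/(1-r)^2$, where $r=u_Au_B=O(k_Ak_B/M^2)$. Hence $\mathsf T$ is a rotation up to terms of this order. The rotation affects no distribution, since the shower is isotropic.

We now simplify Eq. (6) in terms of the scalar sum $S=\sum_iq_i$ over both beams. A branching on $A$ changes $\ln H^+$ by $\ln\xi\le qq'/m^2\le q/M$. A branching on $B$ changes $\ln H^-$ by at most $q/M$. It also changes $\ln(M^2+H_T^2)$ by at most $q/M$, so it changes $\ln H^+$ by at most $2q/M$.

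The ratio of $\omega_i$ to $W_i$ equals the ratio of the relevant component $H^\pm$ to its Born value. Since $|u-v|\le|\ln(u/v)|$ for $u,v\in(0,1]$, we obtain

$$
|\omega_i-W_i|\le2S/M,\qquad|\omega_{A,B}-W_{A,B}|\le2S/M. \tag{7}
$$

In Eq. (4), $z_iM^2/m^2$ is the product of all $z_j$ with $q'_j\ge q'_i$ on both beams. It differs from one by at most $\sum_jq_j/q_j'\le S/q_i'$. Therefore

$$
0\le\hat q_i^2-q_i^2\left(1-q_i'^2/M^2\right)\le q_i^2S/M. \tag{8}
$$

At leading power the shower thus replaces Eq. (3) by

$$
\mathbf p_T=\sum_{A,B}\Big(W\mathbf k-\sum_iW_i\sqrt{1-q_i'^2/M^2}\;\mathbf q_i\Big). \tag{9}
$$

Apart from the $O(k_Ak_B/M^2)$ deviation of $\mathsf T$, the error in each event is at most $2S(S+k_A+k_B)/M+S\sqrt{S/M}$.

Raising the scale adds a new hardest branching, which multiplies all earlier momenta on that beam by $z$. In impact-parameter space, the transverse-momentum-dependent density defined by Eq. (9) therefore obeys

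$$
\partial_t\tilde A_a(x,b)=-\Gamma_a\tilde A_a(x,b)+\sum_{a'}\int_x^{z_M}\!dz\,P_{aa'}\,J_0\!\Big(bq\sqrt{1-q'^2/M^2}\Big)\,\tilde A_{a'}(x/z,\,zb), \tag{10}
$$

with $\tilde A_a=F_{0,a}\,e^{-b^2q_s^2/4}$ at $\mu_0$. The PB equation has no square root and has $b$ in place of $zb$. Equation (10) closes at fixed $xb$, so it is a one-dimensional evolution problem, like the PB equation at fixed $b$.

The weights $W_i$ are not peculiar to Pythia. Herwig builds the spacelike momentum by the recursion $\mathbf k\to z\mathbf k-\mathbf p_\perp$, displayed for two emissions in Eq. (3.1e) of Ref. [12]. Its $p_\perp$-preserving scheme gives Eq. (9) without the square root. Moving Pdf2Isr to Herwig would therefore leave the dilution in place.

### 2.2 Relation between the intrinsic-$k_T$ widths

To isolate the low-$p_T$ region, we keep the events in which every branching has $q_i<p_*$, for a fixed $p_*>\mu_0$. This cut selects the same histories in both approaches. For each beam we define the averages in this sample

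$$
D=\langle W^2\rangle,\quad V=\Big\langle\sum_iq_i^2\Big\rangle,\quad L=\Big\langle\sum_i(1-W_i^2)\,q_i^2\Big\rangle,\quad C=\Big\langle\sum_i\frac{q_i^2q_i'^2}{M^2}\Big\rangle. \tag{11}
$$

The factor $D$ measures the dilution of the intrinsic momentum, and $L$ the loss of radiated momentum. The term $C$ comes from branchings at wide angle.

The cross terms in the square of Eq. (6) average to zero. Those between branchings vanish because $\omega_i$ depends only on harder branchings and not on $\phi_i$. Those between a branching and $\mathbf k$ change sign when all $\phi_i$ are shifted by $\pi$. Thus

$$
\langle p_T^2\rangle=q_s^2\langle\omega_A^2+\omega_B^2\rangle+\Big\langle\sum_i\omega_i^2\hat q_i^2\Big\rangle\left[1+O(q_s^2/M^2)\right].
$$

We insert Eqs. (7) and (8), and use $(1-W_i^2)\,q_i'^2/M^2\le2S/M$. This gives

$$
\langle p_T^2\rangle=\sum_{A,B}\left(Dq_s^2+V-L-C\right), \tag{12}
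$$

with an additional error of at most $\langle7p_*S^2+8q_s^2S\rangle/M$. We show in Section 2.3 that this error is $O(\ln^2\!M/M)$ at fixed $x_{A,B}$.

In PB, Eq. (3) gives $\langle p_T^2\rangle=\sum_{A,B}(q_{s,\rm PB}^2+V)$. Equating the two results yields

$$
\boxed{\;q_s^2=\frac{2q_{s,\rm PB}^2+L_A+L_B+C_A+C_B}{D_A+D_B}\;} \tag{13}
$$

Since $D<1$ and $L,C>0$, the shower always needs the larger width. For a sum over flavours or rapidities, the numerator and denominator are averaged separately with the cross section that passes the cut.

The coefficients can be computed without generating events. With $\theta=\theta(p_*-q)$, define the operators

$$
\begin{aligned}
(T_jG)_a&=-\Gamma_aG_a(x)+\sum_{a'}\int dz\,z^jP_{aa'}\,\theta\,G_{a'}(x/z),\\
(K_jG)_a&=\sum_{a'}\int dz\,q^jP_{aa'}\,\theta\,G_{a'}(x/z).
\end{aligned} \tag{14}
$$

Let $F^*/F$ be the probability of passing the cut. Put $G=F^*D$, $N_0=F^*V$, $N_2=F^*(V-L)$ and $N_C=F^*C$. Separating the hardest branching in Eq. (2) gives

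$$
\begin{aligned}
\partial_tF^*&=T_0F^*, &\partial_tG&=T_2G,\\
\partial_tN_j&=T_jN_j+K_2F^*\quad(j=0,2),\qquad &\partial_tN_C&=T_0N_C+\frac{q'^2}{M^2}K_2F^*.
\end{aligned} \tag{15}
$$

At $\mu_0$ we have $F^*=G=F_0$, and the other functions vanish. In particular, $G/x^2$ solves the same equation as $F^*$, with input $F_0/x^2$. The dilution factor is therefore a ratio of two collinear evolutions.

The deviation $1-D$ starts at one branching, whereas $L$ needs two on the same beam. This is consistent with the finding of Ref. [6] that the discrepancy is much larger when the intrinsic momentum is switched on.

### 2.3 Dependence on the DY mass

We now show that, for a quark or antiquark at fixed $x$ and $M\to\infty$,

$$
D\to D_\infty(x),\qquad L\to L_\infty(x),\qquad C\to\kappa,\qquad V-\kappa\ln M^2\to V_\infty(x), \tag{16}
$$

where

$$
\kappa=\frac{C_F}{\pi}\int_{q_0}^{p_*}dq\,q\,\alpha_s(q).
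$$

All corrections are $O(\ln M/M)$.

Let $\|G\|$ be the supremum of $|G_a|$ over flavours and over momentum fractions not below $x$. Put $\|G\|_1=\|G\|+\|x\partial_xG\|$. Evolution up to $q'=2p_*$ is bounded in both norms. Above this scale the cut requires $1-z<\epsilon$, where $\epsilon=p_*/q'$.

For $q'>2p_*$, define $r_a=\Gamma_a-\int dz\,P_{aa}\theta$. Divide all functions by the quark Sudakov factor $E=\exp(-\int dt\,r_q)$. This replaces $T_j$ by

$$
\begin{aligned}
(\tilde T_jG)_a={}&-(r_a-r_q)\,G_a(x)+\int dz\,P_{aa}\theta\left[z^jG_a(x/z)-G_a(x)\right]\\
&+\sum_{a'\ne a}\int dz\,z^jP_{aa'}\theta\,G_{a'}(x/z).
\end{aligned} \tag{17}
$$

We need three properties of the kernels.

**(a)** The integrals $\int dz\,(1-z)P_{aa}\theta$ and $\int dz\,P_{aa'}\theta$ with $a'\ne a$ are $O(\epsilon)$, because their integrands are bounded. For a quark, Eq. (17) then gives $|(\tilde T_jG)_q|\le O(\epsilon)\|G\|_1$.

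**(b)** We have $r_g-r_q\ge-O(\epsilon)$. Indeed, by (a),

$$
r_a=\sum_{a'}\int dz\,zP_{a'a}(1-\theta)+O(\epsilon).
$$

In units of $\alpha_s/2\pi$, the quantity $z(1-z)\sum_{a'}P_{a'a}$ equals $C_F[1+z^3+(1-z)^3]\le8/3$ for a quark. For a gluon it is at least $2C_A[z^2+(1-z)^2]\ge3$.

**(c)** Changing variables from $z$ to $q$ shows that $K_j$ is uniformly bounded for $j\ge1$. It also gives $(K_2G)_q=\kappa G_q+O(\epsilon)\|G\|_1$.

The evolution generated by $\tilde T_j$ preserves positivity. By (a) and (b), it increases a constant function at a rate of at most $O(\epsilon)$. Since $\int dt\,\epsilon$ converges, the evolution is bounded in $\|\cdot\|$, uniformly in its initial and final scales. It is a convolution and commutes with $x\partial_x$, so it is also bounded in $\|\cdot\|_1$.

It follows from Eq. (15) that, in $\|\cdot\|_1$,

$$
\Phi\equiv F^*/E=O(1),\quad G/E=O(1),\quad N_j/E=O(\ln q'),\quad N_C/E=O(q'^2/M^2).
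$$

The difference $N_0-N_2=F^*L$ evolves with $T_0$ and has the source $(T_0-T_2)N_2$. After division by $E$, this source is $O(\epsilon\ln q')$ and hence integrable. So $(N_0-N_2)/E$ is bounded as well.

For the quark components, (a) and (c) now give

$$
\begin{aligned}
\partial_t\Phi_q&=O(\epsilon), & \partial_t(G_q/E)&=O(\epsilon),\\
\partial_t\big[(N_0-N_2)_q/E\big]&=O(\epsilon\ln q'), & \partial_t(N_{0,q}/E)&=\kappa\Phi_q+O(\epsilon\ln q'),\\
\partial_t(N_{C,q}/E)&=\frac{q'^2}{M^2}\left[\kappa\Phi_q+O(\epsilon)\right].
\end{aligned}
$$

Integrating up to $M$ and dividing by $\Phi_q$ gives Eq. (16), provided the limit of $\Phi_q$ is positive.

To check this, drop the last term of Eq. (17) above some scale $q_2$, which can only lower $\Phi_q$. What remains is a normalised jump process in which the mean of $\ln(1/W)$ is $O(p_*/q_2)$. For large $q_2$, we have $W>\sqrt x$ with probability at least $1/2$. Thus $\Phi_q(x)$ stays above half the minimum of $\Phi_q(\,\cdot\,,q_2)$ on $[x,\sqrt x]$, which is positive.

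Finally, on each beam $F^*\langle S^k\rangle$ evolves with $T_0$ and has the source $\sum_{j\ge1}\binom kjK_j\big(F^*\langle S^{k-j}\rangle\big)$. Induction gives $\langle S^k\rangle=O(\ln^kM)$, which establishes the error quoted for Eq. (12). Since $D\ge x^2$, Eq. (13) has an error of the same order.

At large mass, the width in Eq. (13) therefore depends on $M$, $Y$ and $\sqrt s$ only through $x_A$ and $x_B$.

### 2.4 Dependence on $\sqrt s$

At fixed $M$ and $Y$, raising the energy lowers $x\propto1/\sqrt s$. We study the leading-power width (13) in this limit.

Summing over histories at fixed $W$ defines positive measures $\mathcal K_{aa'}$ such that

$$
F^*_a(x)=\sum_{a'}\int\mathcal K_{aa'}(dW)\,F_{0,a'}(x/W).
$$

The function $G$ is given by the same integral with an extra factor $W^2$. The moments $U_{aa'}(j)=\int\mathcal K_{aa'}(dW)\,W^j$ form the Mellin-space evolution matrix with the cut. They are finite for $j>0$. They are infinite at $j=0$, owing to the $1/z$ poles of $P_{gg}$ and $P_{gq}$.

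Assume $F_{0,a}\sim c_ax^{-\lambda_a}$ at small $x$, with $\lambda_a>-2$ and $\lambda_0=\max_a\lambda_a\ge0$. Dominated convergence then gives

$$
D_a(x)=\frac{\sum_{a'}U_{aa'}(2+\lambda_{a'})\,F_{0,a'}(x)}{F_a^*(x)}\,\big[1+o(1)\big]. \tag{18}
$$

The numerator keeps the slope of the input, while the denominator steepens under evolution. Let $\lambda^*$ be the effective slope of $F^*\propto x^{-\lambda^*}$ between two values of $x$. The dilution then contributes to the width the factor

$$
D^{-1/2}\propto(\sqrt s)^{\,\gamma},\qquad\gamma=\tfrac12\left(\lambda^*-\lambda_0\right). \tag{19}
$$

The numerator of Eq. (13) grows at most logarithmically. On each beam, $\sum_iq_i\le M\sum_i(1-z_i)\le M\ln(1/x)$, so that $L+C\le2V\le2p_*M\ln(1/x)$.

Two consequences follow.

- **The growth is slower than any power.** For every $\delta>0$, finiteness of $U(\lambda_0+\delta)$ gives $F^*=O(x^{-\lambda_0-\delta})$. Hence $1/D=O(x^{-\delta})$ and $q_s=O(s^\delta)$. A power-law fit to the width can only be an effective description.
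- **For a flat input, the width is unbounded.** If $\lambda_0=0$, Fatou's lemma and $U(0)=\infty$ give $F^*\to\infty$, so $D\to0$. No energy-independent width then matches PB. If $\lambda_0>0$, $D$ tends to a positive constant.

The size of $\gamma$ can be estimated from data; this paragraph is an estimate and not a derivation. We approximate $F^*$ by the quark density at the scale $p_*$ and use the H1 slope $\lambda(Q^2)\approx0.048\ln(Q^2/\Lambda^2)$ [15]. With $\mu_0=1.18$ GeV and $p_*=4$–8 GeV, we find

$$
\gamma\approx0.048\ln(p_*/\mu_0)=0.06\text{–}0.09 .
$$

The $Z$-peak widths of Ref. [6] are $1.5\pm0.1$ GeV at 1.96 TeV and $1.8\pm0.1$ GeV at 13 TeV. They correspond to an exponent of $0.10\pm0.05$. The two values are compatible, although the estimate extrapolates the H1 fit and neglects the variation of $L$ and the difference between $pp$ and $p\bar p$ collisions.

## 3 A reconstruction that reproduces PB

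Since the histories in Eq. (2) are already those of PB, only the final assignment of momenta has to change. We keep the generated $z_i$, $q_i'$, $\phi_i$ and $\mathbf k$. We then combine the transverse recoil of Ref. [11] with a longitudinal rescaling of the kind used in Ref. [12]. No cut on the branchings is needed.

On beam $A$, take the initiator and the emitted partons to be massless, with

$$
\big(p^+,\mathbf p_T\big)_{\rm init}=\Big(\frac{\alpha}{W},\ \mathbf k_A\Big),\qquad
\big(p^+,\mathbf p_T\big)_i=\Big(\frac{\alpha\,(1-z_i)}{z_iW_i},\ \mathbf q_i\Big). \tag{20}
$$

Every branching then has exactly the generated light-cone fraction $z_i$. The parton entering the hard process is the initiator minus the emissions. Its plus component telescopes to $\alpha$, and its minus component is $-v_A/\alpha$, where

$$
v_A=\sum_iz_iW_i\,q_iq_i'-Wk_A^2,\qquad-k_A^2\le v_A\le MS .
$$

Beam $B$ is treated in the same way, with plus and minus interchanged and $\beta$ in place of $\alpha$.

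We define the momentum of the pair as the sum of the two spacelike momenta, and boost the leptons accordingly. Four-momentum is conserved by construction, and the transverse momentum of the pair is exactly Eq. (3).

With $M_T^2=M^2+p_T^2$, the mass and rapidity are preserved if

$$
\alpha-v_B/\beta=M_Te^{Y},\qquad\beta-v_A/\alpha=M_Te^{-Y}. \tag{21}
$$

Multiplying these gives $(u-v_A)(u-v_B)=M_T^2u$ for $u=\alpha\beta$. The solution is

$$
\begin{aligned}
u&=\tfrac12\Big[M_T^2+v_A+v_B+\sqrt{(M_T^2+v_A+v_B)^2-4v_Av_B}\,\Big],\\
\alpha&=\frac{M_Te^{Y}u}{u-v_B},\qquad\beta=\frac{M_Te^{-Y}u}{u-v_A}.
\end{aligned} \tag{22}
$$

This solution exists for every history. If $\max(v_A,v_B)>0$, the quadratic $(u-v_A)(u-v_B)-M_T^2u$ is negative at that value, so its larger root lies above it. Otherwise $M_T>k_A+k_B\ge\sqrt{|v_A|}+\sqrt{|v_B|}$, and the larger root is real and positive. In both cases $\alpha,\beta>0$.

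The momentum fraction of initiator $A$ is multiplied by

$$
\rho_A=\frac{\alpha}{x_A\sqrt s}=\frac{u-v_A}{MM_T}.
$$

If $v_B\le0$, then $u-v_A=M_T^2u/(u-v_B)\le M_T^2$. If $v_B>0$, then $u-v_A=M_T^2+v_B-v_Av_B/u\le M_T^2+v_B+k_A^2$. In both cases

$$
\rho_A\le1+\frac SM+\frac{p_T^2/2+k_A^2}{M^2}. \tag{23}
$$

Some shift is unavoidable. For a single branching with unshifted fractions, energy conservation requires $q\le M(1-z)/(2\sqrt z)$. PB violates this whenever $q'>M/(2\sqrt z)$.

The only remaining condition is that the remnants have room, which means $\rho\,x/W<1$ up to hadronic mass corrections. No reconstruction can avoid such a condition, since the PB spectrum extends beyond the hadronic kinematic limit.

In the low-$p_T$ sample this condition rarely fails. Suppose $F_0=O((1-x)^p)$ near $x=1$. The bounded evolution of Section 2.3, applied to the part of $F_0$ above $1-\delta$, shows that $x/W>1-\delta$ has probability $O(\delta^p)$. Take $\delta=M^{-1+\eta}$ with any $\eta>0$. By Eq. (23) and the moment bounds on $S$, the probability of $\rho>1+\delta$ falls faster than any power of $M$. The rejection probability is therefore $O(M^{-p(1-\eta)})$ at fixed $x_{A,B}$.

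Apart from these rejections, the joint distribution of $M$, $Y$ and $\mathbf p_T$ is identical to that of PB. Any fit to this distribution returns the PB width, at every energy and mass. The discrepancy found in Ref. [6] is thus not inherent in backward evolution. Table 1 summarises the schemes.

**Table 1.** Leading-power recoil properties for the histories of Eq. (2).

| | Pythia8-Pdf2Isr | Herwig, $p_\perp$-preserving | Eqs. (20)–(22) |
|---|---|---|---|
| Weight of $\mathbf k$ | $W$ | $W$ | 1 |
| Weight of $\mathbf q_i$ | $W_i\sqrt{1-q_i'^2/M^2}$ | $W_i$ | 1 |
| Width matching PB | Eq. (13) | Eq. (13) with $C=0$ | $q_{s,\rm PB}$ |

## 4 The strong coupling at low scales

Equations (12) and (16) also separate the effect of the infrared coupling from that of the recoil. A change of $\alpha_s$ at low scales, or of the cutoff $q_0$, shifts $\langle p_T^2\rangle$ at large mass by

$$
2\,\delta\kappa\,\ln M^2+\text{a function of }x_A\text{ and }x_B .
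$$

Such a logarithm is familiar from transverse-momentum resummation and from its relation to PB [16]. Here its coefficient is seen to be the same in all three schemes of Table 1, and independent of $\sqrt s$.

As an example, compare the two prescriptions $\alpha_s(\max(q^2,m_0^2))$ and $\alpha_s(q^2+m_0^2)$ studied in Ref. [6]. For $q_0\to0$ and $p_*>m_0$, they differ by

$$
\delta\kappa=\frac{C_F}{2\pi}\Big[m_0^2\,\alpha_s(m_0^2)-\int_{p_*^2}^{p_*^2+m_0^2}d\mu^2\,\alpha_s(\mu^2)\Big]>0. \tag{24}
$$

In Ref. [6], the sensitivity to these prescriptions appears at the highest energies. The data used there at those energies lie at the $Z$ peak, whereas the low-energy data have masses of a few GeV. The logarithm above suggests that the mass drives this trend.

The two known sources of a non-universal width can be told apart in the same way. Missing soft gluons [3,4] add a term $2\,\delta\kappa\ln M^2$ to the numerator of Eq. (13), so the width keeps growing with $M$ at fixed $x$. With recoil alone, it tends to a limit.

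## 5 Conclusion

We have derived the difference between the intrinsic-$k_T$ widths of Pythia8-Pdf2Isr and PB from the exact shower kinematics. The widths are related by Eq. (13), whose coefficients follow from the parton densities and the coupling. At large mass the relation depends only on the momentum fractions. Its growth with energy reflects the steepening of the quark density under evolution and is slower than any power of $s$. The reconstruction of Eqs. (20)–(22) removes the difference for the whole spectrum while keeping the backward evolution unchanged.

Equation (13) matches second moments under a cut on the branchings. It depends on $p_*$ and need not equal the result of a $\chi^2$ fit to a binned spectrum, for which Eq. (10) is the appropriate leading-power tool. The asymptotic statements have been established for LO kernels, and matching to fixed-order calculations has not been analysed. The equality with PB in Section 3 relies on neither the cut nor the order of the kernels. It can be tested by repeating the fits of Ref. [6] with the new reconstruction.
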